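\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}

\title{\bf A Short Proof of the Gaussian Approximation for Non-Stationary Random Fields, with Application to Simultaneous Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simultaneous inference on the mean of a non-stationary random field rests on a theorem of Zhang and Zhou, which approximates the maximum of many local weighted sums by a Gaussian maximum. This paper gives a short, self-contained proof of that theorem. We group the underlying innovations by a periodic colouring of the lattice and apply Lindeberg's method to the martingale that reveals one colour at a time. A single estimate on second differences controls the whole error, so there is no $m$-dependent approximation and no removal of small blocks. The argument needs fewer moments and slower decay of dependence than the original, allows more sums, and gives a rate. Consistency of the associated covariance estimator and bootstrap follows from the same tools.
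\end{abstract}

\section{Introduction}\label{sec:intro}

Gridded measurements are often modelled as a smooth mean plus a noise field $\{\epsilon_t, t\in\Z^2\}$ whose law changes from site to site. A kernel estimate of the mean is a weighted sum over a square window of radius $\K$. A confidence region valid at $V$ locations therefore requires the distribution of the largest of $V$ such sums. \citet[Theorem 1]{ZZ} approximate it by the distribution of a Gaussian maximum. They assume $M>4$ moments, dependence decaying with an exponent $\alpha>3$, and
\begin{equation}\label{eq:ZZrange}
V=O(\K^{\alpha_V}),\qquad 0\le\alpha_V<\frac{(\alpha-3)M}{1+5(\alpha-3)}.
\end{equation}
Their proof is long. It builds two nested martingale decompositions over growing rectangles, passes to an $m$-dependent field, discards small blocks, replaces the large blocks by Gaussian vectors, and then corrects the covariance. The following example suggests a different route.

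\begin{example}\label{ex:iid}
Let the $\epsilon_t$ be i.i.d.\ and centred, let the $V$ windows be disjoint, and let every weight be $1/(2\K+1)$. If the $\epsilon_t$ are replaced by Gaussian variables one at a time, the third moments of the changes, measured in the maximum norm, add up to order $V/\K$. This is useless once $V\ge\K$. Suppose instead that all sites congruent modulo $2\K+1$ are replaced in one step. There are now $(2\K+1)^2$ steps, and each changes one term of each sum. A step costs $O(V^{3/M}\K^{-3})$, and the total is $O(V^{3/M}/\K)$.
\end{example}

The objective of this paper is to show that this device works for dependent fields too, if it is applied to the independent innovations that generate the field. The proof has two main steps. First, for any centred function $T$ of independent groups of variables, Lindeberg's method bounds the error of Gaussian approximation by a sum of products
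\[
\sum_{i,j}\|\Delta_iT\|\,\|\Delta_jT\|\,\|\Delta_i\Delta_jT\|,
\]
where $\Delta_i$ subtracts the average over the $i$th group (Lemma \ref{lem:lindeberg}). Second, we tile the lattice by squares, colour them periodically, and take the colours as groups. Each window sees at most one square's worth of each colour, wherever the window lies, and $\Delta_i\Delta_jT$ is small when the two colours are far apart (Lemma \ref{lem:colour}). The field itself is never modified, and the Gaussian vector has the right covariance from the start.

The result holds for $M\ge3$, $\alpha>2$ and $\alpha_V<M\min(\alpha-2,2)/6$, a range that strictly contains \eqref{eq:ZZrange}. Beyond elementary martingale theory, the only results quoted in the proof are Burkholder's inequality and Nazarov's anti-concentration inequality.

\subsection{Literature Review}

The dependence measure used here is due to \citet{Wu}. \citet{EVW} carried it over to random fields, and our Lemma \ref{lem:moment} is a localized form of their Proposition 1, with the same proof. Gaussian approximation of high dimensional maxima goes back to \citet{CCK13}, whose smoothing argument we adapt in Lemma \ref{lem:smooth}. Versions for dependent data include \citet{ZW} and \citet{CCW} for time series and \citet{KKS} for spatial data, all of which use large and small blocks. Recently \citet{BK} obtained strong approximations for stationary fields by combining blocking and finite-range approximation with a coupling along a Doob martingale.

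Lemma \ref{lem:lindeberg} belongs to the family of second order Poincar\'e inequalities initiated by \citet{Ch08,Ch09}. The closest result we know is that of \citet{Dung}, who obtained multivariate bounds from difference operators and a covariance formula, using Stein's method and Slepian's interpolation. Our proof uses such a covariance formula inside the classical Lindeberg argument for martingales; see, for instance, \citet{DR} for the latter. The closest precedent for the colouring is in \citet{DW}, who rearrange the terms of overlapping kernel sums so that their number is of the order of the bandwidth. We regroup the innovations rather than the terms, which keeps the groups exactly independent. What is new here is this regrouping and its combination with second differences.

Section \ref{sec:method} recalls the estimator and bootstrap of Zhang and Zhou. Section \ref{sec:model} describes the model and states the Gaussian approximation, together with a bound for covariance estimation. Section \ref{sec:boot} applies these results to the bootstrap. Proofs are in the appendices. The entire proof of the Gaussian approximation is contained in Appendices \ref{app:prelim} and \ref{app:main}.

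\section{Methodology}\label{sec:method}

Throughout, $|\cdot|$ is the maximum norm of a lattice point, vector or matrix, taken entrywise, and $\|X\|_p=(\E|X|^p)^{1/p}$. The letters $s,t,u$ denote lattice points. The procedures in this section are those of \citet{ZZ}, and they are needed only for Theorems \ref{thm:hac} and \ref{thm:boot}.

\subsection{Point estimation}

We observe $X_t=\mu(t_1/n,t_2/m)+\epsilon_t$ for $t\in\Lambda=\{1,\dots,n\}\times\{1,\dots,m\}$. Given a kernel $G$ and an integer bandwidth $\K$, put $g_u=G(u_1/\K)G(u_2/\K)$ for $|u|\le\K$ and $g_u=0$ otherwise. The Nadaraya--Watson estimate at a site $t$ is $\widehat\mu_t=\sum_ug_uX_{t+u}/\sum_ug_u$. For locations $(x_v,y_v)\in[0,1]^2$, $v=1,\dots,V$, set $t_v=(\lfloor nx_v\rfloor,\lfloor my_v\rfloor)$ and
\begin{equation}\label{eq:NW}
c_{t,v}=\frac{g_{t-t_v}}{(\sum_ug_u^2)^{1/2}},\qquad
U_v=\frac{\sum_ug_u}{(\sum_ug_u^2)^{1/2}}\,\big(\widehat\mu_{t_v}-\mu(x_v,y_v)\big).
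\end{equation}
Up to a bias, the normalized error $U_v$ equals $\sum_tc_{t,v}\epsilon_t$.

\subsection{The Locally Weighted Multiplier Bootstrap}

Let $K:\R\to[0,1]$ be symmetric, continuously differentiable, integrable and decreasing on $[0,\infty)$, with $K(0)=1$ and a nonnegative Fourier transform. For a bandwidth $\B\ge1$, put $\omega_u=K(u_1/\B)K(u_2/\B)$. Let $(f_t)$ be a centred Gaussian field, independent of the data, with $\E f_tf_{t'}=\omega_{t-t'}$. With residuals $\widehat\epsilon_t=X_t-\widehat\mu_t$, the bootstrap version of $U_v$ is $U_v^*=\sum_tc_{t,v}\widehat\epsilon_tf_t$ \citep[Remark 2]{ZZ}. Given the data, $U^*$ is centred Gaussian with covariance
\begin{equation}\label{eq:Sigmahat}
\widehat\Sigma_{vw}=\sum_{t,t'}c_{t,v}c_{t',w}\,\omega_{t-t'}\,\widehat\epsilon_t\widehat\epsilon_{t'}.
\end{equation}
Critical values for $\max_v|U_v|/\widehat\tau_v$ are read from the conditional law of $\max_v|U_v^*|/\widehat\tau_v$. Here $\widehat\tau_v=1$ in the homogeneous version and $\widehat\tau_v=\widehat\Sigma_{vv}^{1/6}$ in the heterogeneous version.

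\section{The Non-stationary Random Field Model}\label{sec:model}

Let $e_s$, $s\in\Z^2$, be independent innovations, not necessarily with a common law. For $t\in\Lambda$, let $\epsilon_t$ be a measurable function of all of them, which may depend on $t$, $n$ and $m$. For any function $F$ of the innovations, let $F^{(s)}$ be its value after $e_s$ is replaced by an independent copy.

\begin{definition}[\citealp{ZZ}]
The field is \emph{$(M,\alpha)$-short range dependent} if $\E\epsilon_t=0$ and $\|\epsilon_t\|_M\le C_0$ for all $t\in\Lambda$, and
\[
\delta_u:=\max_{t\in\Lambda}\|\epsilon_t-\epsilon_t^{(t+u)}\|_M\le C_0(1+|u|)^{-\alpha}\qquad\text{for all }u\in\Z^2,
\]
where $C_0$ does not depend on $n$ and $m$.
\end{definition}

For $A\subset\Z^2$, let $\E_A$ integrate out the innovations in $A$, and let $\Delta_A$ be the complementary operator:
\[
\E_AF=\E(F\mid e_s,\ s\notin A),\qquad \Delta_AF=F-\E_AF.
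\]
We write $\Delta_s$ for $\Delta_{\{s\}}$. By Fubini's theorem $\E_A\E_{A'}=\E_{A\cup A'}$, so all these operators commute and $\Delta_A^2=\Delta_A$. By Jensen's inequality, $\|\E_AF\|_p\le\|F\|_p$, $\|\Delta_AF\|_p\le2\|F\|_p$ and $\|\Delta_sF\|_p\le\|F-F^{(s)}\|_p$ for $p\ge1$, also when $F$ is a vector or a matrix. Coefficients indexed by $\Lambda$ are extended by zero to $\Z^2$. Constants $C$ depend only on the exponents, constants and fixed functions in the hypotheses.

\begin{lemma}\label{lem:moment}
If $p\ge2$ and $F\in L^p$ is a real function of the innovations, then for every $A\subset\Z^2$,
\begin{equation}\label{eq:ES}
\|\Delta_AF\|_p\le C_p\Big(\sum_{s\in A}\|\Delta_sF\|_p^2\Big)^{1/2}.
\end{equation}
Consequently, for an $(M,\alpha)$-short range dependent field with $M\ge2$ and any real numbers $b_t$,
\begin{equation}\label{eq:local}
\Big\|\Delta_A\sum_tb_t\epsilon_t\Big\|_M\le C\sum_u\delta_u\Big(\sum_{s\in A}b_{s-u}^2\Big)^{1/2}.
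\end{equation}
If $\alpha>2$, the choice $A=\Z^2$ gives $\|\sum_tb_t\epsilon_t\|_M\le C(\sum_tb_t^2)^{1/2}$.
\end{lemma}

We now turn to the sums of interest. Let $\K\ge1$ be an integer and let $T_v=\sum_{t\in\Lambda}c_{t,v}\epsilon_t$ for $v=1,\dots,V$, where the weights satisfy
\begin{equation}\label{eq:weights}
|c_{t,v}|\le C_1/\K,\qquad c_{t,v}=0\ \text{ if }|t-t_v|>\K,
\end{equation}
for arbitrary centres $t_v\in\Z^2$. Let $\Sigma$ be the covariance matrix of $T=(T_1,\dots,T_V)$, and let $\xi\sim N(0,\Sigma)$. For $z\in\R^V$, put $R(z)=\{x:|x_v|\le z_v\text{ for all }v\}$, and measure the distance between two random vectors by
\[
\rho(Y,\xi)=\sup_{z\in\R^V}\big|\Prob(Y\in R(z))-\Prob(\xi\in R(z))\big|.
\]

\begin{theorem}\label{thm:main}
Suppose the field is $(M,\alpha)$-short range dependent with $M\ge3$ and $2<\alpha<4$. Suppose \eqref{eq:weights} holds and $\Sigma_{vv}\ge c_0>0$ for all $v$. Then
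\[
\rho(T,\xi)\le C\big(V^{3/M}\K^{1-\alpha/2}\big)^{1/4}\log^{9/8}(2V).
\]
\end{theorem}

The upper bound on $\alpha$ costs no generality, since a field that is $(M,\alpha)$-short range dependent remains so when $\alpha$ is lowered.

\begin{corollary}\label{cor:main}
Suppose the field is $(M,\alpha)$-short range dependent with $M\ge3$ and $\alpha>2$. Suppose \eqref{eq:weights} holds, $\Sigma_{vv}\ge c_0>0$ for all $v$, $\K\to\infty$, and
\begin{equation}\label{eq:range}
V=O(\K^{\alpha_V}),\qquad 0\le\alpha_V<M\min(\alpha-2,2)/6.
\end{equation}
Then $\rho(T,\xi)=O(\K^{-\gamma})$ for some $\gamma>0$. In particular,
\[
\sup_{x\in\R}\Big|\Prob\Big(\max_v|T_v|\le x\Big)-\Prob\Big(\max_v|\xi_v|\le x\Big)\Big|\to0.
\]
\end{corollary}

\begin{remark}\label{rem:contains}
Corollary \ref{cor:main} contains Theorem 1 of \citet{ZZ}, whose conclusion is the last display. In that theorem the weights are normalized so that $\sum_tc_{t,v}^2=1$. They vanish outside a window of radius $\K$, and they are bounded by the product of a row factor and a column factor, each at most $C/\sqrt\K$. This gives \eqref{eq:weights}. The theorem also assumes $\E(\sum_tb_t\epsilon_t)^2\ge c_0\sum_tb_t^2$ for all $b$, which gives $\Sigma_{vv}\ge c_0$. Finally, \eqref{eq:ZZrange} implies \eqref{eq:range}: with $\beta=\alpha-3>0$ we have $6\beta<(1+\beta)(1+5\beta)$, and hence
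\[
\frac{\beta}{1+5\beta}<\min\Big(\frac{1+\beta}{6},\frac15\Big)\le\frac{\min(\alpha-2,2)}{6}.
\]
\end{remark}

\begin{remark}
The colouring also settles a point left open by the original proof. There the blocks are numbered from the corner of each window, and the vectors formed by equally numbered blocks are treated as independent. This can fail when windows overlap, because the second block of one window may be the first block of another. Our groups do not depend on the positions of the windows.
\end{remark}

Lemma \ref{lem:moment} also handles covariance estimation. Let $\widetilde\Sigma$ be defined by \eqref{eq:Sigmahat} with the true errors $\epsilon_t$ in place of the residuals.

\begin{theorem}\label{thm:hac}
Suppose the field is $(M,\alpha)$-short range dependent with $M\ge4$ and $\alpha>3$, and \eqref{eq:weights} holds. Then
\[
\|\widetilde\Sigma-\Sigma\|_{M/2}\le C\big(1/\B+V^{4/M}\B/\K\big).
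\]
\end{theorem}

This implies Theorem 2 of \citet{ZZ}, which assumes $\alpha>5$, has $\B^3$ in the second term, and has a first term of order at least $1/\B$.

\section{Theory of Estimation and Bootstrap}\label{sec:boot}

In this section the weights are those in \eqref{eq:NW}, and $\min(n,m)\to\infty$.

\medskip
\noindent\textbf{Assumptions:}
\begin{enumerate}
\item $\mu$ is continuously differentiable on $[0,1]^2$. The kernel $G:[-1,1]\to[0,\infty)$ is continuous, symmetric and decreasing on $[0,1]$, with $G(0)=1$. Moreover $\K\to\infty$ and $\K^2\sqrt{\log\K}/\min(n,m)\to0$.
\item $V$ satisfies \eqref{eq:range}, and $\{t:|t-t_v|\le2\K\}\subset\Lambda$ for all $v$.
\item The field is $(M,\alpha)$-short range dependent with $M\ge4$ and $\alpha>3$. The bandwidth $\B$ is of exact order $\K^{\alpha_B}$, where $0<2\alpha_B<1-4\alpha_V/M$.
\item $\Sigma_{vv}\ge c_0>0$ for all $v$.
\end{enumerate}

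Let $\tau_v=1$ in the homogeneous version and $\tau_v=\Sigma_{vv}^{1/6}$ in the heterogeneous version. Put $\Psi(x)=\Prob(\max_v|\xi_v|/\tau_v\le x)$, and let $\Prob^*$ denote probability given the data.

\begin{theorem}\label{thm:boot}
Under Assumptions 1 to 4,
\begin{equation}\label{eq:rate}
\Big\|\max_v|\widehat\mu_{t_v}-\mu(x_v,y_v)|\Big\|_M=O\Big(\frac\K n+\frac\K m+\frac{V^{1/M}}\K\Big).
\end{equation}
Moreover, in both versions,
\begin{align*}
\sup_x\Big|\Prob\Big(\max_v|U_v|/\widehat\tau_v\le x\Big)-\Psi(x)\Big|&=o(1),\\
\sup_x\Big|\Prob^*\Big(\max_v|U_v^*|/\widehat\tau_v\le x\Big)-\Psi(x)\Big|&=o_p(1).
\end{align*}
\end{theorem}

Assumptions 1 to 4 of \citet{ZZ} imply ours, so this recovers their Theorems 3 and 4. Their additional assumption for the heterogeneous version is not needed.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Preliminaries}\label{app:prelim}

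We quote two inequalities. The inequality of \citet{Burk}, followed by the triangle inequality in $L^{p/2}$, shows that real martingale differences $D_k$ satisfy
\begin{equation}\label{eq:burk}
\Big\|\sum_kD_k\Big\|_p\le C_p\Big(\sum_k\|D_k\|_p^2\Big)^{1/2},\qquad p\ge2.
\end{equation}
Nazarov's inequality \citep[Theorem 1]{CCK17} states that a centred Gaussian vector $Y\in\R^N$ with all variances at least $c_0$ satisfies
\[
\Prob(Y\le y+\kappa)-\Prob(Y\le y)\le\kappa c_0^{-1/2}\big(\sqrt{2\log N}+2\big)
\]
for all $y\in\R^N$ and $\kappa>0$. Here inequalities and the addition of $\kappa$ are coordinatewise. For $Y=(\xi,-\xi)$ this gives
\begin{equation}\label{eq:naz}
\Prob(\xi\in R(z+\kappa))-\Prob(\xi\in R(z))\le C\kappa\sqrt{\log(2V)}.
\end{equation}
We also use the trivial bound
\begin{equation}\label{eq:max}
\|Y\|_p\le V^{1/M}\max_v\|Y_v\|_M\qquad\text{for }Y\in\R^V,\ p\le M.
\end{equation}

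A \emph{test function} is a bounded smooth function $h:\R^V\to\R$ with bounded derivatives up to order three. Put $[h]_k=\sup_x\sum_{v_1,\dots,v_k}|\partial_{v_1}\cdots\partial_{v_k}h(x)|$.

\begin{lemma}\label{lem:smooth}
Let $\xi\in\R^V$ be centred Gaussian with all variances at least $c_0$, let $k\in\{2,3\}$, and let $\eta>0$. If a random vector $Y$ satisfies $|\E h(Y)-\E h(\xi)|\le\eta[h]_k$ for all test functions $h$, then $\rho(Y,\xi)\le C\big(\eta\log^{3k/2}(2V)\big)^{1/(k+1)}$.
\end{lemma}

\begin{proof}
Fix a smooth $\psi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $\theta>0$ and $z\in\R^V$, let
\[
h=\psi\circ W,\qquad W(x)=\sum_v\big(e^{\theta(x_v-z_v)}+e^{\theta(-x_v-z_v)}\big).
\]
The absolute values of the partial derivatives of $W$ of order $l$ sum to at most $\theta^lW$, and the derivatives of $\psi$ vanish where $W\ge2$. So the chain rule gives $[h]_l\le C\theta^l$ for $l\le3$. With $\kappa=\log(2V)/\theta$ we have $\mathbf 1_{R(z-\kappa)}\le h\le\mathbf 1_{R(z+\kappa)}$. Hence
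\[
\Prob(Y\in R(z-\kappa))\le\Prob(\xi\in R(z+\kappa))+C\eta\theta^k,
\]
and the same holds with $Y$ and $\xi$ interchanged. Since $z$ is arbitrary, \eqref{eq:naz} yields $\rho(Y,\xi)\le C\eta\theta^k+C\theta^{-1}\log^{3/2}(2V)$. Choose $\theta$ to make the two terms equal.
\end{proof}

\section{Proofs of theorems in Section \ref{sec:model}}

\subsection{Gaussian approximation}\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
List $A$ as $s_1,s_2,\dots$ and put $B_k=\{s_{k+1},s_{k+2},\dots\}$. The martingale $\E_{B_k}F$ starts at $\E_AF$ and converges to $F$ in $L^p$. Its $k$th increment is $\E_{B_k}\Delta_{s_k}F$, whose norm is at most $\|\Delta_{s_k}F\|_p$. Thus \eqref{eq:ES} follows from \eqref{eq:burk}. For $F=\sum_tb_t\epsilon_t$ we have $\|\Delta_sF\|_M\le\sum_u\delta_u|b_{s-u}|$, and the triangle inequality in $\ell^2(A)$ gives \eqref{eq:local}.
\end{proof}

For a partition $(A_i)$ of $\Z^2$, we abbreviate $\E_i=\E_{A_i}$ and $\Delta_i=\Delta_{A_i}$. The first lemma uses nothing about the form of $T$.

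\begin{lemma}\label{lem:lindeberg}
Let $A_1,\dots,A_Q$ be a partition of $\Z^2$, and let $M\ge3$. Let $T\in L^M$ be a centred $\R^V$-valued function of the innovations, and let $\xi$ be centred Gaussian with the same covariance. Put $d_{ij}=V^{1/M}\max_v\|\Delta_i\Delta_jT_v\|_M$. Then for every test function $h$,
\[
|\E h(T)-\E h(\xi)|\le C[h]_3\sum_{i,j=1}^Qd_{ii}\,d_{jj}\,d_{ij}.
\]
\end{lemma}

\begin{proof}
Let $S_i=\E_{i+1}\cdots\E_QT$, a martingale from $S_0=0$ to $S_Q=T$. Its increments are $D_i=P_iT$, where $P_i=\Delta_i\E_{i+1}\cdots\E_Q$. Let $\xi_i\sim N(0,\E D_iD_i^\top)$ be independent of each other and of the innovations. The $D_i$ are orthogonal, so $\xi_1+\dots+\xi_Q$ has the law of $\xi$. Since the operators commute and $\Delta_i^2=\Delta_i$, \eqref{eq:max} gives
\begin{equation}\label{eq:norms}
\|D_i\|_3\le d_{ii},\qquad\|\Delta_jS_{i-1}\|_3\le d_{jj},\qquad\|\Delta_jD_i\|_3\le d_{ij}.
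\end{equation}
Also $\|\xi_i\|_3\le Cd_{ii}$, because Gaussian coordinates satisfy $\|\xi_{i,v}\|_M=C\|D_{i,v}\|_2$.

Put $h_i(x)=\E h(x+\xi_{i+1}+\dots+\xi_Q)$, so that $[h_i]_3\le[h]_3$ and
\[
\E h(T)-\E h(\xi)=\sum_{i=1}^Q\E\big[h_i(S_{i-1}+D_i)-h_i(S_{i-1}+\xi_i)\big].
\]
Fix $i$ and expand both terms to second order around $S_{i-1}$. The linear terms have mean zero, and the remainders contribute at most $C[h]_3d_{ii}^3$. Write $H=\nabla^2h_i$ and $Z=D_iD_i^\top$, and let $\langle\cdot,\cdot\rangle$ be the entrywise inner product. Since $Z-\E Z=\sum_jP_jZ$, the quadratic terms contribute one half of
\[
\E\langle H(S_{i-1}),Z-\E Z\rangle=\sum_{j=1}^Q\E\langle H(S_{i-1}),P_jZ\rangle.
\]
Neither $H(\E_jS_{i-1})$ nor $Z_j=(\E_jD_i)(\E_jD_i)^\top$ depends on the innovations in $A_j$, and $\E_jP_j=P_j\E_j=0$. The $j$th term on the right therefore equals
\[
\E\big\langle H(S_{i-1})-H(\E_jS_{i-1}),\ P_j(Z-Z_j)\big\rangle.
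\]
The entries of the first matrix sum in absolute value to at most $[h]_3|\Delta_jS_{i-1}|$. For the second, $|Z-Z_j|\le(|D_i|+|\E_jD_i|)\,|\Delta_jD_i|$, so \eqref{eq:norms} gives $\|P_j(Z-Z_j)\|_{3/2}\le4d_{ii}d_{ij}$. By H\"older's inequality, the $j$th term is at most $4[h]_3d_{ii}d_{jj}d_{ij}$ in absolute value. Sum over $i$ and $j$.
\end{proof}

We now choose the partition. Let $q$ and $L$ be positive integers with $qL\ge2\K+1$. Tile the lattice by squares of side $L$ and colour them periodically with $q^2$ colours:
\[
A_i=\big\{s\in\Z^2:(\lfloor s_1/L\rfloor,\lfloor s_2/L\rfloor)\equiv i\pmod q\big\},\qquad i\in(\Z/q\Z)^2.
\]
Let $r_{ij}=\dist(A_i,A_j)$, measured in the maximum norm.

\begin{lemma}\label{lem:colour}
Under the assumptions of Theorem \ref{thm:main}, for all $i$, $j$ and $v$,
\[
\|\Delta_i\Delta_jT_v\|_M\le C\frac L\K(1+r_{ij})^{2-\alpha}.
\]
\end{lemma}

\begin{proof}
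Write $c_{t,v}=b_t+b_t'$, where $b_t=c_{t,v}\mathbf 1\{\dist(t,A_i)\ge r_{ij}/2\}$. The set $A_i$ consists of $L^2$ residue classes modulo $qL$, so a square of side $2\K+1$ contains at most $L^2$ of its points. By \eqref{eq:weights}, the sum $\sum_{s\in A_i}b_{s-u}^2$ is thus at most $(C_1L/\K)^2$ for every $u$. It vanishes when $|u|<r_{ij}/2$. Hence \eqref{eq:local} gives
\[
\Big\|\Delta_i\sum_tb_t\epsilon_t\Big\|_M\le C\frac L\K\sum_{|u|\ge r_{ij}/2}\delta_u\le C\frac L\K(1+r_{ij})^{2-\alpha}.
\]
If $b_t'\ne0$, then $\dist(t,A_j)\ge r_{ij}/2$, so the same bound holds for $\Delta_j\sum_tb_t'\epsilon_t$. The lemma follows because $\Delta_i$ and $\Delta_j$ commute and have norm at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $q=\lceil\K^{\alpha/2-1}\rceil\le\K$ and $L=\lceil3\K/q\rceil$, so that $3\K\le qL\le4\K$. By Lemma \ref{lem:colour},
\[
d_{ij}\le CV^{1/M}q^{-1}(1+r_{ij})^{2-\alpha}.
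\]
At most $8k$ colours $j$ lie at distance $k\ge1$ from $i$ on the torus $(\Z/q\Z)^2$, and they satisfy $r_{ij}\ge(k-1)L$. As $2<\alpha<4$,
\[
\sum_j(1+r_{ij})^{2-\alpha}\le9+CL^{2-\alpha}\sum_{k=1}^qk^{3-\alpha}\le9+Cq^2(qL)^{2-\alpha}\le C.
\]
There are $q^2$ colours, so
\[
\sum_{i,j}d_{ii}d_{jj}d_{ij}\le Cq^2\big(V^{1/M}q^{-1}\big)^3\le CV^{3/M}\K^{1-\alpha/2}.
\]
Apply Lemma \ref{lem:lindeberg}, and then Lemma \ref{lem:smooth} with $k=3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:range}, there is $\alpha'\in(2,4)$ with $\alpha'\le\alpha$ and $3\alpha_V/M<\alpha'/2-1$. Apply Theorem \ref{thm:main} with $\alpha'$ in place of $\alpha$.
\end{proof}

\subsection{Covariance estimation}

\begin{proof}[Proof of Theorem \ref{thm:hac}]
The conditions on $K$ and \eqref{eq:weights} give
\begin{equation}\label{eq:omega}
\sum_u\omega_u^2\le\sum_u\omega_u\le C\B^2,\qquad0\le1-\omega_u\le C|u|/\B,\qquad\sum_tc_{t,v}^2\le C.
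\end{equation}
For the fluctuation, we use the coupling that is standard for quadratic forms in time series \citep[see, e.g.,][]{LW}:
\[
\epsilon_t\epsilon_{t'}-\epsilon_t^{(s)}\epsilon_{t'}^{(s)}=(\epsilon_t-\epsilon_t^{(s)})\epsilon_{t'}+\epsilon_t^{(s)}(\epsilon_{t'}-\epsilon_{t'}^{(s)}).
\]
By Lemma \ref{lem:moment}, $\|\sum_{t'}c_{t',w}\omega_{t-t'}\epsilon_{t'}\|_M\le C\B/\K$ for every $t$ and $w$. The same holds for the field $\epsilon^{(s)}$, which has the law of $\epsilon$. By H\"older's inequality,
\[
\|\Delta_s\widetilde\Sigma_{vw}\|_{M/2}\le C\frac\B\K\sum_u\delta_u\big(|c_{s-u,v}|+|c_{s-u,w}|\big).
\]
Now \eqref{eq:ES}, with $p=M/2$ and $A=\Z^2$, gives $\|\widetilde\Sigma_{vw}-\E\widetilde\Sigma_{vw}\|_{M/2}\le C\B/\K$. Taking the maximum over the $V^2$ entries costs a factor $V^{4/M}$.

For the bias, expand $\epsilon_t$ and $\epsilon_{t'}$ in the orthogonal increments from the proof of Lemma \ref{lem:moment}, with $A=\Z^2$. This gives $|\E\epsilon_t\epsilon_{t'}|\le\sum_s\delta_{s-t}\delta_{s-t'}$. By \eqref{eq:omega} and the Cauchy--Schwarz inequality,
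\[
|\E\widetilde\Sigma_{vw}-\Sigma_{vw}|\le\sum_{u,u'}\delta_u\delta_{u'}(1-\omega_{u'-u})\sum_s|c_{s-u,v}c_{s-u',w}|\le\frac C\B\sum_{u,u'}\delta_u\delta_{u'}(|u|+|u'|).
\]
The last sum is bounded because $\alpha>3$.
\end{proof}

\section{Proof of the theorem in Section \ref{sec:boot}}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
Both $\sum_ug_u$ and $\sum_ug_u^2$ are of exact order $\K^2$. So \eqref{eq:weights} holds, and the factor defining $U_v$ in \eqref{eq:NW} is of exact order $\K$. Since $\mu$ is Lipschitz, $|U-T|\le C\zeta$, where $\zeta=\K^2/\min(n,m)$. Lemma \ref{lem:moment} and \eqref{eq:max} now give \eqref{eq:rate}. Since $\zeta\sqrt{\log(2V)}\to0$, Corollary \ref{cor:main} and \eqref{eq:naz} give $\rho(U,\xi)\to0$.

The same calculation at a single site $t$ with $|t-t_v|\le\K$ shows that $\|\widehat\epsilon_t-\epsilon_t\|_M\le C(1+\zeta)/\K\le C/\K$. Hence $\|\widehat\epsilon_t\widehat\epsilon_{t'}-\epsilon_t\epsilon_{t'}\|_{M/2}\le C/\K$ for all pairs in \eqref{eq:Sigmahat}. By \eqref{eq:omega}, $\sum_{t,t'}|c_{t,v}c_{t',w}|\omega_{t-t'}\le C\B^2$. Together with Theorem \ref{thm:hac} and Assumption 3, this yields
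\[
\|\widehat\Sigma-\Sigma\|_{M/2}\le C\big(1/\B+V^{4/M}\B^2/\K\big)=O(\K^{-2\gamma})
\]
for some $\gamma>0$. Thus the event $\Omega_0=\{|\widehat\Sigma-\Sigma|\le\K^{-\gamma}\}$ has probability tending to one.

Next we use Slepian's interpolation, as in \citet{CCK15}. If $\xi'\sim N(0,\Sigma')$ is independent of $\xi$ and $Y_\lambda=\sqrt\lambda\,\xi'+\sqrt{1-\lambda}\,\xi$, Gaussian integration by parts gives
\[
|\E h(\xi')-\E h(\xi)|=\frac12\Big|\int_0^1\E\langle\nabla^2h(Y_\lambda),\Sigma'-\Sigma\rangle\,d\lambda\Big|\le[h]_2|\Sigma'-\Sigma|.
\]
By Lemma \ref{lem:smooth} with $k=2$, the conditional law of $U^*$ therefore satisfies $\rho(U^*,\xi)\le C\K^{-\gamma/3}\log(2V)\to0$ on $\Omega_0$. This finishes the homogeneous version.

For the heterogeneous version, note that $c_0\le\Sigma_{vv}\le C$. On $\Omega_0$ we thus have $\max_v|\widehat\tau_v/\tau_v-1|\le\eta:=C\K^{-\gamma}$. For $x\ge0$, and for $Y=U$ or $Y=U^*$, the event $\{\max_v|Y_v|/\widehat\tau_v\le x\}$ then lies between the two events $\{\max_v|Y_v|/\tau_v\le(1\pm\eta)x\}$. It remains to show that
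\[
\sup_{x\ge0}\big[\Psi((1+\eta)x)-\Psi((1-\eta)x)\big]\to0.
\]
For $x\le\log\K$, the difference is at most $C\eta\log\K\sqrt{\log(2V)}$ by \eqref{eq:naz}. For $x>\log\K$, it is at most $2V\exp(-(\log\K)^2/C)$ by the Gaussian tail bound. Both bounds tend to zero.
\end{proof}

\end{document}
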